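\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Optimal coercivity for forced mean curvature flow]{The optimal coercivity condition for homogenization of forced mean curvature flow in dimensions three to five}
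\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mean curvature flow in $\R^n$ with a periodic forcing term $c$ is known to homogenize under the Lions--Souganidis condition $c^2>(n-1)|Dc|$.
For $n=3,4,5$, we prove that $c^2>(n-2)|Dc|$ is enough, and that initially planar fronts then stay within a bounded distance of a moving plane.
An example shows that $n-2$ cannot be replaced by a smaller constant in any dimension $n\geq3$.
Time-uniform Lipschitz estimates are false in general under the weaker condition.
We instead run the Bernstein method on a stable stationary hypersurface, with a multiplier built from a harmonic one-form.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is concerned with the limit as $\ep\to0$ of the level-set forced mean curvature flow
\begin{equation}\label{eq:ep}
\begin{cases}
u^\ep_t=\ep|Du^\ep|\div\left(\dfrac{Du^\ep}{|Du^\ep|}\right)+c\left(\dfrac x\ep\right)|Du^\ep| &\text{in }\R^n\times(0,\infty),\\
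u^\ep(\cdot,0)=g &\text{on }\R^n.
\end{cases}
\end{equation}
The forcing term $c$ is positive, Lipschitz and $\Z^n$-periodic, the datum $g$ is bounded and uniformly continuous, and solutions are understood in the viscosity sense.
Negative forcing terms are covered by changing the sign of $u^\ep$.
We say that \eqref{eq:ep} \emph{homogenizes} if there is $\ol H\in C(\R^n)$ such that, for every $g$, $u^\ep$ converges locally uniformly on $\R^n\times[0,\infty)$ to the solution of
\begin{equation}\label{eq:eff}
u_t=\ol H(Du)\quad\text{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=g.
\end{equation}

The standard hypothesis for this problem is a coercivity condition: for some $\delta>0$,
\begin{equation}\label{cond:theta}
c^2-\theta|Dc|\geq\delta\quad\text{a.e. in }\R^n.
\end{equation}
Lions and Souganidis \cite{LS} introduced it with $\theta=n-1$, in which case there are Lipschitz correctors and \eqref{eq:ep} homogenizes (see also \cite{CM,J}).
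Caffarelli and Monneau \cite{CM} proved that $\theta=0$ is enough when $n=2$, and that it is not enough when $n\geq3$.
This leaves open how much coercivity is really needed. Set
\[
\theta_n:=\inf\{\theta\geq0\,:\,\text{\eqref{eq:ep} homogenizes whenever \eqref{cond:theta} holds for some }\delta>0\}.
\]
The results above say that $\theta_2=0$ and $0<\theta_n\leq n-1$ for $n\geq3$.
As far as we know, the upper bound has not been improved in any dimension $n\geq3$.

We show that $\theta_n=n-2$ for $n=3,4,5$. Our hypothesis is thus
\begin{equation}\label{cond:c}
0<c\leq K\quad\text{and}\quad c^2-(n-2)|Dc|\geq\delta\quad\text{a.e. in }\R^n,
\end{equation}
for some $K,\delta>0$. In $\R^3$, it says that the Lipschitz constant of $1/c$ is less than $1$.

The first result is about planar fronts. For $p\in\R^n$, let $u^p$ be the solution of
\begin{equation}\label{eq:planar}
u_t=|Du|\div\left(\frac{Du}{|Du|}\right)+c(x)|Du|\quad\text{in }\R^n\times(0,\infty),\qquad u(x,0)=p\cdot x.
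\end{equation}

\begin{theorem}\label{thm:flat}
Let $3\leq n\leq5$ and assume \eqref{cond:c}.
There exist a continuous, positively $1$-homogeneous function $\ol H$ and a constant $C=C(n,\delta,K)$ such that
\begin{equation}\label{eq:flat}
|u^p(x,t)-p\cdot x-\ol H(p)t|\leq C|p|\quad\text{for all }p,x\in\R^n,\ t\geq0.
\end{equation}
\end{theorem}

From this we obtain homogenization for general data.

\begin{theorem}\label{thm:hom}
Let $3\leq n\leq5$ and assume \eqref{cond:c}. Then \eqref{eq:ep} homogenizes, with $\ol H$ as in Theorem \ref{thm:flat}.
\end{theorem}

The constant $n-2$ cannot be lowered.

\begin{theorem}\label{thm:sharp}
Let $n\geq3$ and $0\leq\theta<n-2$.
There exist a smooth positive $\Z^n$-periodic function $c$ satisfying \eqref{cond:theta} for some $\delta>0$, and a bounded Lipschitz function $g$, such that $u^\ep$ does not converge locally uniformly along any sequence $\ep\to0$.
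\end{theorem}

We do not determine $\theta_n$ for $n\geq6$.
The same proof gives $4\leq\theta_6\leq32/7$ (Remark \ref{rem:six}), and for $n\geq7$ we only have $n-2\leq\theta_n\leq n-1$.

\medskip

Let us explain why a gradient bound for general solutions cannot take us below $n-1$.
Where $c$ is radial, spheres move by $\dot r=c(r)-(n-1)/r$.
An equilibrium $r=a$ attracts the nearby spheres as soon as $-(n-1)c'(a)>c(a)^2$, which \eqref{cond:c} allows.
Different level sets then converge to one sphere, and the gradient is unbounded in time.
This mechanism is analyzed by Jang, Kwon, Mitake and Tran \cite[Section 5]{JKMT}.
We show that bounded equilibria of this kind do not affect homogenization, and that \eqref{cond:c} excludes the unbounded ones.

Our argument for the second point resembles the main idea of \cite{JKMT}.
To handle a Neumann condition, these authors apply the Bernstein method to the product of $|Du|$ with a multiplier $\rho$ fitted to the geometry of the domain.
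At a maximum of the product, the terms created by $\rho$ are weighed against the coercive term given by the Cauchy--Schwarz inequality.
On a stationary level set $\Sigma$, the terms created by $\rho$ add up to $\Delta_\Sigma\rho/\rho$.
In \cite{JKMT} they are a loss. Here we fit $\rho$ to the topology of $\Sigma$ and turn them into a gain.
If $\Sigma\subset\T^n=\R^n/\Z^n$ has an unbounded connected lift, then it carries a nonzero harmonic one-form $\omega$.
The choice $\rho=|\omega|^{2/(n-2)}$ lets us use Cauchy--Schwarz in only $n-2$ directions.

Most of the work goes into producing $\Sigma$.
If \eqref{eq:flat} fails, we rescale the solution by its oscillation and take a Lipschitz envelope. In the limit, this gives a stationary barrier.
Inside the barrier we minimize a prescribed mean curvature functional.
A flux estimate, which uses the lower bound on $u^p_t$, shows that the minimizer cannot consist of bounded pieces.

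\medskip

Several ingredients have antecedents.
Testing stability with harmonic forms goes back to Schoen and Yau \cite{SY} and Palmer \cite{P}, and powers of $|\omega|$ are combined with the refined Kato inequality by Li and Wang \cite{LW}.
The restriction $n\leq5$ corresponds to the range of the spectral Bonnet--Myers theorem of Antonelli and Xu \cite{AX}.
Inequalities like \eqref{cond:theta} also govern Gromov's $\mu$-bubbles \cite{Gr}.
For laminar media, where $c$ is independent of $x_n$, Cesaroni and Novaga \cite{CN} related traveling fingers to minimizers of the prescribed mean curvature functional.
Theorem \ref{thm:sharp} is a quantitative version of the laminar example in \cite{CM}, where it is also shown that oscillation bounds can replace Lipschitz correctors.

Among other related works, Gao and Kim \cite{GK} described general positive forcing terms through head and tail speeds, and small or sign-changing ones are treated in \cite{DKY,CLS}.
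For random media, see \cite{AC} under the Lions--Souganidis condition and \cite{F} in the plane.
Multipliers for contact angle conditions appear in \cite{EJ}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects standard facts and states the main a priori estimate.
The multiplier argument is in Section \ref{sec:stable}, and the a priori estimate is proved in Section \ref{sec:osc}.
Theorems \ref{thm:flat} and \ref{thm:hom} are deduced in Section \ref{sec:hom}.
Section \ref{sec:example} contains the example.

\section{Preliminaries}\label{sec:prelim}

Denote by $\cC(\delta,K)$ the set of Lipschitz functions on $\T^n$ that satisfy \eqref{cond:c}. Its elements obey
\[
\sqrt\delta\leq c\leq K,\qquad |Dc|\leq L:=K^2,
\]
and it is compact in $C(\T^n)$.
Sufficiently fine mollifications of $c\in\cC(\delta,K)$ lie in $\cC(\delta/2,K)$, and $c+\eta\in\cC(\delta/2,K+1)$ for constants $\eta$ near $0$.

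For $P\neq0$ and a symmetric matrix $Y$, put
\[
F(P,Y)=\tr\left(\left(I-\frac{P\otimes P}{|P|^2}\right)Y\right).
\]
Viscosity subsolutions and supersolutions are defined with the semicontinuous envelopes $F^*$ and $F_*$, respectively.
We use freely the existence, comparison and stability theorems for uniformly continuous data, and the invariance of the equation under increasing changes of the unknown; see \cite{BSS,CM,G}.
In particular, $u^p-p\cdot x$ is periodic in $x$, and $u^{\lambda p}=\lambda u^p$ for $\lambda\geq0$.

As in \cite{ES,JKMT}, we approximate by graphs. For $\sigma\in(0,1]$ and smooth periodic $c$, consider
\begin{equation}\label{eq:reg}
u_t=W\left(\div\frac{Du}{W}+c\right),\qquad W=\sqrt{\sigma^2+|Du|^2},\qquad u(x,0)=p\cdot x.
\end{equation}
The maximum principle, applied to $W$ and to $u_t$, gives
\begin{equation}\label{eq:reg-bounds}
W\leq e^{t\|Dc\|_\infty}\sqrt{\sigma^2+|p|^2},\qquad
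\min c\leq\frac{u_t}{\sqrt{\sigma^2+|p|^2}}\leq\max c.
\end{equation}
Hence \eqref{eq:reg} has a global smooth solution with $u-p\cdot x$ periodic \cite{LSU}.
If $c$ is only Lipschitz, we use in \eqref{eq:reg} its mollification at scale $\sigma$.
By \eqref{eq:reg-bounds} and stability, the solutions converge locally uniformly to $u^p$ as $\sigma\to0$.

Theorem \ref{thm:flat} will follow from the next estimate, applied at each fixed time.

\begin{theorem}[A priori estimate]\label{thm:osc}
Let $3\leq n\leq5$. There exist $\sigma_0,M_0>0$, depending only on $n,\delta,K$, with the following property.
Let $c\in\cC(\delta,K)$, $|p|=1$, $0<\sigma\leq\sigma_0$ and $w\in C^2(\T^n)$. If $v=p\cdot x+w$ satisfies
\begin{equation}\label{eq:v}
\sqrt\delta\leq W\left(\div\frac{Dv}{W}+c\right)\leq2K,\qquad W=\sqrt{\sigma^2+|Dv|^2},
\end{equation}
then $\max w-\min w\leq M_0$.
\end{theorem}

Finally, let $f$ be a smooth function on $\T^n$ with $n\leq7$.
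Suppose that a set $G$ minimizes $\Per(G)-\int_Gf$ among all subsets of some neighborhood of $\ol G$, where $\Per$ is the perimeter.
By the regularity theory for almost minimizers \cite[Part III]{M} and Schauder estimates, $G$ agrees a.e. with an open set with smooth boundary.
The first and second variation formulas show that each component $\Sigma$ of $\partial G$ satisfies
\begin{equation}\label{eq:stable}
H_\Sigma=f,\qquad\int_\Sigma\left(|A|^2+\partial_\nu f\right)\xi^2\leq\int_\Sigma|\nabla\xi|^2\quad\text{for all }\xi\in C^\infty(\Sigma).
\end{equation}
Here $\nu$ is the outward normal of $G$, $A$ is the second fundamental form, and $H_\Sigma=\tr A=\div_\Sigma\nu$.

\section{Stable stationary hypersurfaces}\label{sec:stable}

This is the only section where the value of the constant $n-2$ in \eqref{cond:c} matters.

\begin{proposition}\label{prop:betti}
Let $3\leq n\leq5$, and let $f\in C^\infty(\T^n)$ satisfy $f^2>(n-2)|Df|$.
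If a closed connected oriented hypersurface $\Sigma\subset\T^n$ satisfies \eqref{eq:stable}, then every closed one-form on $\Sigma$ is exact.
\end{proposition}

\begin{proof}
By \eqref{eq:stable}, the first eigenfunction $h>0$ of the stability operator satisfies
\begin{equation}\label{eq:h}
\frac{\Delta_\Sigma h}{h}\leq-|A|^2-\partial_\nu f\leq|Df|-|A|^2.
\end{equation}
One may think of $h$ as the spacing between level sets, so that $1/h$ plays the role of $|Du|$.

If the conclusion fails, the Hodge theorem provides a harmonic one-form $\omega\not\equiv0$.
Since $\nabla\omega$ is symmetric and trace-free and $\dim\Sigma=n-1$, the refined Kato inequality reads $|\nabla\omega|^2\geq\frac{n-1}{n-2}|\nabla|\omega||^2$.
With the Bochner formula, it gives
\[
|\omega|\Delta_\Sigma|\omega|\geq\frac{1}{n-2}|\nabla|\omega||^2+\Ric(\omega,\omega)\quad\text{where }\omega\neq0.
\]
Take the multiplier $\rho=|\omega|^q$ with $q=\frac2{n-2}$, and write $e=\omega/|\omega|$. Then
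\begin{equation}\label{eq:rho}
\frac{\Delta_\Sigma\rho}{\rho}\geq q\Ric(e,e)+q\left(q-\frac{n-3}{n-2}\right)\frac{|\nabla|\omega||^2}{|\omega|^2}\geq q\Ric(e,e),
\end{equation}
because $n\leq5$.

By the Gauss equation, the eigenvalues of $\Ric$ are $\kappa(f-\kappa)$, where $\kappa$ runs over the principal curvatures.
Cauchy--Schwarz for the other $n-2$ principal curvatures yields
\begin{equation}\label{eq:CS}
|A|^2+q\kappa(f-\kappa)\geq\kappa^2+\frac{(f-\kappa)^2}{n-2}+q\kappa(f-\kappa)=\frac{f^2+(n-3)\kappa^2}{n-2}\geq\frac{f^2}{n-2}.
\end{equation}
At a maximum point of $\rho/h$ we have $\omega\neq0$ and $\Delta_\Sigma\rho/\rho\leq\Delta_\Sigma h/h$.
There, \eqref{eq:h}--\eqref{eq:CS} give $f^2\leq(n-2)|Df|$, a contradiction.
\end{proof}

Let $\pi:\R^n\to\T^n$ be the projection.

\begin{corollary}\label{cor:bounded}
Let $n$ and $f$ be as above, with $f>0$.
Let $G\neq\T^n$ be a smooth open set all of whose boundary components satisfy \eqref{eq:stable}.
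Then every component $\Omega$ of $\pi^{-1}(G)$ is bounded, and $\pi$ is injective on $\ol\Omega$.
\end{corollary}

\begin{proof}
Let $\Sigma'$ be a component of $\partial\Omega\neq\emptyset$. It covers a component $\Sigma$ of $\partial G$.
By Proposition \ref{prop:betti}, $dx_i=dg_i$ on $\Sigma$ for some $g_i\in C^\infty(\Sigma)$.
Thus $x_i-g_i\circ\pi$ is constant on $\Sigma'$ for each $i$, and $\Sigma'$ is compact.

It follows that $\Sigma'$ encloses a bounded domain $\Omega'$, and $\Omega$ lies on one side of $\Sigma'$.
At a point of $\Sigma'$ farthest from the origin, the mean curvature with respect to the outward normal of $\Omega'$ is positive.
As $f>0$, this normal is also the outward normal of $\Omega$. Hence $\Omega\subset\Omega'$.

A bounded component differs from its nonzero integer translates, and distinct components of the smooth set $\pi^{-1}(G)$ have disjoint closures. This gives the injectivity.
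\end{proof}

\begin{remark}\label{rem:six}
For $n=6$, \eqref{eq:rho} holds with $q=3/4$, and the second expression in \eqref{eq:CS} equals $\frac7{32}f^2+\frac12(\kappa+\frac f4)^2$.
So Proposition \ref{prop:betti} holds if $f^2>\frac{32}7|Df|$.
The remaining arguments are unchanged, and Theorems \ref{thm:flat} and \ref{thm:hom} hold for $n=6$ under \eqref{cond:theta} with $\theta=32/7<5$.
\end{remark}

\section{The oscillation estimate}\label{sec:osc}

In this section we prove Theorem \ref{thm:osc}. Constants denoted by $C$, $\gamma_1$, $\gamma_2$ are positive and depend only on $n,\delta,K$.
In the three lemmas below, $c\in\cC(\delta,K)$, $|p|=1$, $\sigma\in(0,1]$, and $v=p\cdot x+w$ satisfies \eqref{eq:v}.
Define the periodic functions
\[
X=\frac{Dv}{W},\qquad m=\div X+c.
\]
Then
\begin{equation}\label{eq:X}
|X|\leq1,\quad X\cdot Dv\geq W-\sigma,\quad m\geq\frac{\sqrt\delta}{W},\quad-\div X\leq K,\quad\int_{\T^n}m\leq K.
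\end{equation}
We write the isoperimetric inequality in $\R^n$ as $\Per(E)\geq\iota_n|E|^{1-1/n}$.

The first lemma says that $X$ cannot be close to the inward normal along the whole boundary of a bounded set of definite size. Heuristically, the front has to enter the set somewhere.

\begin{lemma}\label{lem:flux}
There exist $\gamma_1$ and $\sigma_1=\sigma_1(n,\delta,K)>0$ such that the following holds for $\sigma\leq\sigma_1$.
If $\Omega\subset\R^n$ is a nonempty bounded smooth open set on which $\pi$ is injective, and $\Per(\Omega)\leq K|\Omega|$, then
\[
\mathcal D:=\Per(\Omega)+\int_\Omega(m-c)\geq\gamma_1.
\]
\end{lemma}

\begin{proof}
Note that $\mathcal D=\int_{\partial\Omega}(1+X\cdot\nu)$, with a nonnegative integrand.
Put $\beta=(\iota_n/(2K))^n$. By the hypotheses, $2^n\beta\leq|\Omega|\leq1$.

If a level set of $v$ had positive measure, then $Dv=0$ and $D^2v=0$ at some point, and \eqref{eq:v} would give $\sqrt\delta\leq\sigma K$.
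So, for small $\sigma$, the function $V(s)=|\Omega\cap\{v>s\}|$ is continuous.
Choose $a<b$ with $V(a)=\beta$ and $V(b)=\beta/2$, and set
\[
S=\Omega\cap\{a<v<b\},\qquad T=\min\{(v-a)_+,b-a\}.
\]
By \eqref{eq:X} and the divergence theorem,
\begin{equation}\label{eq:flux}
\begin{aligned}
\int_SW+\int_{\partial\Omega}T&\leq\sigma+\int_{\partial\Omega}T(1+X\cdot\nu)-\int_\Omega T\div X\\
&\leq\sigma+(b-a)\mathcal D+K\int_a^bV(s)\,ds.
\end{aligned}
\end{equation}
The left side is at least the total variation of $T\chi_\Omega$.
By the coarea formula and the choice of $\beta$, this is at least
\[
\iota_n\int_a^bV^{1-1/n}\,ds\geq2K\int_a^bV\,ds.
\]
Hence $\frac12K\beta(b-a)\leq\sigma+(b-a)\mathcal D$.

Suppose that $\mathcal D<\gamma_1:=K\beta/4$. Then $b-a\leq C\sigma$, and \eqref{eq:flux} gives $\int_SW\leq C\sigma$. Using \eqref{eq:X} again,
\[
\frac{\beta^2}4=|S|^2\leq\int_SW\int_S\frac1W\leq\frac{CK\sigma}{\sqrt\delta},
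\]
which is false for small $\sigma$.
\end{proof}

Next, $m$ has a definite amount of mass near the maximum of $w$.

\begin{lemma}\label{lem:top}
The integral of $m$ over $\{x\in\T^n:w(x)\geq\max w-2\}$ is at least $\gamma_2$.
\end{lemma}

\begin{proof}
After a translation and the addition of a constant, $\max w=w(0)=0$. Then $v(0)=0$ and $v\leq|x|$.
Let $E=\{(x,z)\in\R^{n+1}:\sigma z<v(x)\}$ and $V(r)=|E\cap B^{n+1}_r|>0$.
The unit vector field $(-X,\sigma/W)$ is the outward normal on $\partial E$, and its divergence is at most $K$.
Thus the area of $\partial E\cap B_r^{n+1}$ is at most $V'+KV$, and
\[
\iota_{n+1}V^{n/(n+1)}\leq2V'+KV\quad\text{for a.e. }r>0.
\]
For $r\leq r_0=r_0(n,K)\leq1/4$, the term $KV$ is at most half of the left side. Integration gives $V(r_0)\geq1/C$.
Since $E\cap B^{n+1}_{r_0}\subset S\times(-1,1)$ with $S=B_{r_0}\cap\{v>-1\}$, we get $|S|\geq1/C$.

Let $\zeta\in C_c^\infty(B_1)$ be nonnegative and equal to $1$ on $B_{1/4}$. By \eqref{eq:X},
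\[
\int_{\{v>-1\}}\zeta(W-\sigma)\leq\int\zeta X\cdot D(v+1)_+\leq\int(v+1)_+(|D\zeta|+K\zeta)\leq C.
\]
Therefore $\int_SW\leq C$, and $\int_Sm\geq\sqrt\delta\,|S|^2/\int_SW\geq1/C$.
It remains to note that $w\geq-2$ on $S$ and that $\pi$ is injective on $S$.
\end{proof}

We now normalize $\min w=0$, and suppose that $M:=\max w\geq2+2K/\sqrt\delta$. For $r\in(0,1)$, define
\begin{equation}\label{eq:envelope}
\Lambda=1+\frac Mr,\qquad\hat v(x)=\min_{y\in\R^n}\{v(y)+\Lambda|x-y|\},\qquad\phi(x)=\frac{\hat v(x)-p\cdot x}{M}.
\end{equation}
Observe that
\[
v(y)+\Lambda|x-y|-p\cdot x\geq w(y)+\frac Mr|x-y|.
\]
Hence $0\leq\phi\leq w/M\leq1$, $\min\phi=0$, and every minimizer $y$ satisfies $|x-y|\leq r$.
Also, $\phi$ is periodic and $|D\phi|\leq1+1/r$.

Suppose that $\varphi\in C^2$, that $\hat v-\varphi$ has a local minimum at $x$, and that $y$ is a minimizer for $x$.
Since $\hat v(z)\leq v(z+y-x)+\Lambda|x-y|$ with equality at $z=x$, we have
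\begin{equation}\label{eq:transfer}
Dv(y)=D\varphi(x),\qquad D^2v(y)\geq D^2\varphi(x).
\end{equation}
The next lemma shows that passing to the envelope costs little energy.

\begin{lemma}\label{lem:energy}
We have
\[
\int_{\T^n}(|D\phi|-c\phi)\leq-\frac1M\int_{\T^n}mw+K^2r+\frac CM.
\]
\end{lemma}

\begin{proof}
All integrals are over $\T^n$ or its subsets. Since $X\cdot Dw\geq|Dv|-2$, integration by parts gives
\begin{equation}\label{eq:TV}
\int|Dv|\leq2+\int(c-m)w\leq2+KM.
\end{equation}

We claim that $\hat v$ is superharmonic in the periodic open set $O=\{\hat v<v\}$.
Let $\varphi,x,y$ be as in \eqref{eq:transfer}, with $x\in O$. Then $y\neq x$, and we put $e=(x-y)/|x-y|$.
The cone $v(y)+\Lambda|\cdot-y|$ touches $\hat v$ from above at $x$. Thus $D\varphi(x)=\Lambda e$ and $\varphi_{ee}(x)\leq0$.
By \eqref{eq:transfer} and \eqref{eq:v},
\[
\Delta\varphi(x)\leq\Delta\varphi(x)-\frac{\Lambda^2}{\sigma^2+\Lambda^2}\varphi_{ee}(x)\leq(W\div X)(y)\leq2K-\sqrt\delta\Lambda\leq0.
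\]
This proves the claim. The cones also show that $|D\hat v|=\Lambda$ a.e. in $O$.

Test the inequality $-\Delta\hat v\geq0$ with $(v-\hat v-t)_+$ and let $t\downarrow0$.
We get $\int_OD\hat v\cdot(Dv-D\hat v)\geq0$, and so
\[
\int_O|D\hat v|=\Lambda|O|\leq\int_O|Dv|.
\]
Outside $O$ we have $D\hat v=Dv$ a.e. Together with \eqref{eq:TV}, this gives
\[
M\int|D\phi|\leq3+\int(c-m)w,\qquad|O|\leq\left(K+\frac2M\right)r.
\]
The lemma follows because $\int c\,(w/M-\phi)\leq K|O|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Suppose that the theorem is false.
Then there are $c_j,p_j,\sigma_j,w_j$ as in the statement with $\sigma_j\to0$, $\min w_j=0$ and $M_j=\max w_j\to\infty$.
Fix $r\in(0,1)$, to be taken small in terms of $n,\delta,K$, and define $m_j,\hat v_j,\phi_j$ as above.
The constants $C$ below do not depend on $r$.

Along a subsequence, $c_j\to c\in\cC(\delta,K)$ and $\phi_j\to\phi$ uniformly, and $m_j\,dx$ converges weakly to a nonnegative measure $\mu$ on $\T^n$.
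The limit $\phi$ is Lipschitz, $0\leq\phi\leq1$, and $\min\phi=0$.
For a set $E\subset\T^n$ of finite perimeter, put
\[
J(E)=\Per(E)-\int_Ec.
\]
Since $\int_E(m_j-c_j)=\int_E\div X_j\geq-\Per(E)$, we have
\begin{equation}\label{eq:calib}
J(E)+\mu(\ol E)\geq0.
\end{equation}
We will find a set that nearly attains equality here and to which Lemma \ref{lem:flux} applies.

\medskip
\noindent{\bf Step 1: choice of a level.}
We have $w_j/M_j\geq\phi_j$, and $\int m_jw_j\geq(M_j-2)\gamma_2$ by Lemma \ref{lem:top}.
Let $U_s=\{\phi>s\}$.
Lemma \ref{lem:energy}, the lower semicontinuity of the total variation and the coarea formula give
\[
\int_0^1\big(J(U_s)+\mu(\{\phi\geq s\})\big)\,ds\leq K^2r,\qquad\int_0^1J(U_s)\,ds\leq K^2r-\gamma_2\leq-\frac{\gamma_2}2.
\]
The first integrand is nonnegative by \eqref{eq:calib}.
As $J\geq-K$, the second inequality shows that $J(U_s)\leq-\gamma_2/4$ on a set of levels of measure at least $\gamma_2/(4K)$.
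At one such level $s\in(0,1)$, the first integrand is at most $Cr$.
Taking $s'\in(0,s)$ close to $s$ and $U:=U_{s'}$, we obtain
\begin{equation}\label{eq:level}
\ol{U_s}\subset U\neq\T^n,\qquad J(U_s)\leq-\frac{\gamma_2}4,\qquad J(U_s)+\mu(U)\leq Cr.
\end{equation}

\medskip
\noindent{\bf Step 2: $U$ is a barrier.}
Let $d=\dist(\cdot,\T^n\setminus U)$. We show that
\begin{equation}\label{eq:d}
-\Delta d\geq c-Lr-Ld\quad\text{in }U
\end{equation}
in the viscosity sense, and hence in the sense of distributions.

First, suppose that $\phi-\varphi$ has a local minimum at $x$, where $\varphi\in C^2$ and $D\varphi(x)\neq0$. Then
\begin{equation}\label{eq:super}
\div\left(\frac{D\varphi}{|D\varphi|}\right)(x)\leq-c(x)+Lr.
\end{equation}
Indeed, we may assume that the minimum is strict.
Since $\hat v_j/M_j\to\phi$ locally uniformly in $\R^n$, the functions $\hat v_j-M_j\varphi$ have local minima at points $x_j\to x$.
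By \eqref{eq:transfer} and \eqref{eq:v}, there are $y_j$ with $|x_j-y_j|\leq r$ such that, at $x_j$,
\[
\Delta\varphi-\frac{D^2\varphi\,D\varphi\cdot D\varphi}{(\sigma_j/M_j)^2+|D\varphi|^2}+c_j(y_j)|D\varphi|\leq\frac{2K}{M_j}.
\]
Letting $j\to\infty$ gives \eqref{eq:super}.

Next, put $\Theta_N(t)=\exp(N(t-s')-\sqrt N)$ and
\[
d_N(x)=\min_{y\in\R^n}\{\Theta_N(\phi(y))+|x-y|\}.
\]
Then $d_N\leq d+e^{-\sqrt N}$.
Consequently, minimizers satisfy $\phi(y)\leq s'+o(1)$, and so $d(y)=o(1)$, uniformly as $N\to\infty$.
Hence $d_N\to d$ uniformly. Moreover, $y\neq x$ if $x$ lies in a given compact subset of $U$ and $N$ is large.

Let $\varphi$ touch $d_N$ from below at such a point $x$.
As in the proof of Lemma \ref{lem:energy}, $e=D\varphi(x)$ is a unit vector and $\varphi_{ee}(x)\leq0$.
The function $\Theta_N^{-1}(\varphi(\cdot+x-y)-|x-y|)$ touches $\phi$ from below at $y$.
Since \eqref{eq:super} involves only the oriented level sets of the test function,
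\[
\Delta\varphi(x)\leq\Delta\varphi(x)-\varphi_{ee}(x)\leq-c(y)+Lr\leq-c(x)+Lr+Ld_N(x).
\]
We obtain \eqref{eq:d} by letting $N\to\infty$.

\medskip
\noindent{\bf Step 3: a stable set inside $U$.}
For small $r$, a fine mollification of $c-\frac72Lr$ gives $f\in C^\infty(\T^n)$ with
\[
0<c-4Lr\leq f\leq c-3Lr,\qquad f^2>(n-2)|Df|.
\]
Choose $\tau\in(0,r/3)$ with $U_s\subset\{d\geq\tau\}$. Let $G$ minimize
\[
J_f(E)=\Per(E)-\int_Ef
\]
among all $E\subset\{d\geq\tau\}$.
We claim that $G\subset\{d\geq2\tau\}$ up to a null set.

By \eqref{eq:d}, $-\Delta d\geq f+Lr$ in $\{0<d<r\}$.
So fine mollifications $Y$ of $Dd$ satisfy $|Y|\leq1$, and $-\div Y\geq f+Lr/2$ on $\{\tau\leq d\leq2\tau\}$.
Let $\zeta=\min\{(d-\tau)_+/\tau,1\}$.
The divergence theorem for $(1-\zeta)Y$ on $G$ gives
\[
\int_GD\zeta\cdot Y+\int_G(1-\zeta)\left(f+\frac{Lr}2\right)\leq\int_{\partial^*G}(1-\zeta),
\]
where $\partial^*G$ is the reduced boundary.
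As the mollification is removed, $D\zeta\cdot Y\to|D\zeta|$ a.e. Hence, by minimality and the coarea formula,
\begin{align*}
J_f(G)\leq\int_0^1J_f(G\cap\{\zeta>t\})\,dt&=\int_{\partial^*G}\zeta+\int_G(|D\zeta|-f\zeta)\\
&\leq J_f(G)-\frac{Lr}2\int_G(1-\zeta).
\end{align*}
Thus $\zeta=1$ a.e. in $G$, as claimed.

The constraint is therefore inactive.
We may take $G$ to be a smooth open set with $\ol G\subset U$, whose boundary components satisfy \eqref{eq:stable}.
Comparing with $U_s$, we have $J(G)\leq J_f(G)\leq J(U_s)+4Lr$. For small $r$, \eqref{eq:level} now gives
\begin{equation}\label{eq:G}
J(G)<0,\qquad J(G)+\mu(\ol G)\leq Cr.
\end{equation}

\medskip
\noindent{\bf Step 4: conclusion.}
The set $G$ has finitely many components, and their closures are disjoint.
One of them, say $G_1$, has $J(G_1)<0$.
Applying \eqref{eq:calib} to the others, we see from \eqref{eq:G} that $J(G_1)+\mu(\ol{G_1})\leq Cr$.

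Let $\Omega$ be a component of $\pi^{-1}(G_1)$.
By Corollary \ref{cor:bounded}, $\Omega$ is bounded and $\pi$ maps $\ol\Omega$ bijectively onto $\ol{G_1}$.
Also, $\Per(\Omega)\leq K|\Omega|$ since $J(G_1)<0$. Lemma \ref{lem:flux} yields
\[
\gamma_1\leq\limsup_{j\to\infty}\left(\Per(\Omega)+\int_\Omega(m_j-c_j)\right)\leq J(G_1)+\mu(\ol{G_1})\leq Cr.
\]
This is a contradiction for small $r$.
\end{proof}

\section{Large time behavior and homogenization}\label{sec:hom}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
By homogeneity, it is enough to prove \eqref{eq:flat} for $|p|=1$.
Let $u$ solve \eqref{eq:reg} with the mollified forcing term and with $\sigma$ small.
By \eqref{eq:reg-bounds}, Theorem \ref{thm:osc} applies to $u(\cdot,t)$ for every $t$, with $\delta/2$ in place of $\delta$.
Let $a(t)$ and $b(t)$ be the minimum and the maximum of $u^p(x,t)-p\cdot x$ over $x$.
Sending $\sigma\to0$, we get
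\[
b(t)-a(t)\leq M_0\quad\text{for all }t\geq0.
\]
By the comparison principle, $a$ is superadditive and $b$ is subadditive.
So $a(t)/t$ converges to its supremum and $b(t)/t$ converges to its infimum as $t\to\infty$.
The two limits agree, and we call their common value $\ol H(p)$.
Then $a(t)\leq\ol H(p)t\leq b(t)$, which proves \eqref{eq:flat}.

We prove continuity in a slightly stronger form.
For constants $\eta$ near $0$, let $u^{p,\eta}$ and $\ol H(p,\eta)$ correspond to the forcing term $c+\eta\in\cC(\delta/2,K+1)$.
For fixed $t$, the value $u^{p,\eta}(0,t)$ is continuous in $(p,\eta)$ by \eqref{eq:reg-bounds}, stability and uniqueness. Moreover,
\[
\left|\ol H(p,\eta)-\frac{u^{p,\eta}(0,t)}{t}\right|\leq\frac{C|p|}t,
\]
with $C$ independent of $\eta$. Hence $\ol H$ is jointly continuous in $(p,\eta)$.
\end{proof}

We now use the perturbed test function method of Evans \cite{E}.
As in \cite{CM}, a small change of the forcing term makes up for the lack of a Lipschitz bound.

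\begin{proof}[Proof of Theorem \ref{thm:hom}]
We have $|u^\ep|\leq\|g\|_\infty$. Let $\ol u$ and $\ul u$ be the upper and lower half-relaxed limits of $u^\ep$.
Comparison with mollifications of $g$ gives $|u^\ep(x,t)-g(x)|\leq\alpha+C_\alpha t$ for all $\alpha>0$ and $\ep\leq1$. So $\ol u=\ul u=g$ at $t=0$.
By the comparison principle for \eqref{eq:eff}, it suffices to show that $\ol u$ is a subsolution and $\ul u$ is a supersolution.

Let $\varphi$ be smooth. Suppose that $\ol u-\varphi$ has a strict maximum at $(x_0,t_0)$ over a compact neighborhood $Q\subset\R^n\times(0,\infty)$.
Fix a small $\eta>0$ and put
\[
p=D\varphi(x_0,t_0),\qquad\psi=\varphi-p\cdot x-\ol H(p,\eta)t,\qquad V^\ep(y,t)=\ep u^{p,\eta}\left(\frac y\ep,\frac t\ep\right).
\]
For $N>0$, maximize
\[
\Phi(x,y,t)=u^\ep(x,t)-V^\ep(y,t)-\frac{N|x-y|^4}{4\ep^3}-\psi(x,t)
\]
over $(x,t)\in Q$ and $y\in\R^n$.
Let $(x_\ep,y_\ep,t_\ep)$ be a maximizer, and let $z_\ep=(x_\ep-y_\ep)/\ep$.
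Comparing with $y=x_\ep$ and using \eqref{eq:flat}, we get
\[
\frac N4|z_\ep|^4\leq|p||z_\ep|+2C|p|.
\]
Fix $N$, independently of $\ep$, so large that this forces $L|z_\ep|\leq\eta$. Then
\begin{equation}\label{eq:order}
c(x_\ep/\ep)\leq c(y_\ep/\ep)+\eta.
\end{equation}
By \eqref{eq:flat} again, $\max_y\Phi=u^\ep-\varphi+O(\ep)$ on $Q$.
So $(x_\ep,t_\ep)\to(x_0,t_0)$ along a sequence $\ep\to0$, and $D\psi(x_\ep,t_\ep)\to0$.

Let $P_\ep=N|z_\ep|^2z_\ep$.
The parabolic theorem on sums \cite[Theorem 8.3]{CIL}, with its matrices multiplied by $\ep$, provides $a_\ep\in\R$ and symmetric matrices $Y_\ep\leq Z_\ep$ such that
\begin{equation}\label{eq:matrices}
\|Y_\ep\|+\|Z_\ep\|\leq C(N|z_\ep|^2+\ep)
\end{equation}
and
\begin{align*}
a_\ep+\psi_t&\leq F^*(P_\ep+D\psi,Y_\ep+\ep D^2\psi)+c(x_\ep/\ep)|P_\ep+D\psi|,\\
a_\ep&\geq F_*(P_\ep,Z_\ep)+(c(y_\ep/\ep)+\eta)|P_\ep|.
\end{align*}
Here the derivatives of $\psi$ are taken at $(x_\ep,t_\ep)$.
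Along a subsequence, $(P_\ep,Y_\ep,Z_\ep)\to(P,Y,Z)$. Subtracting and using \eqref{eq:order}, we find
\[
\psi_t(x_0,t_0)\leq F^*(P,Y)-F_*(P,Z).
\]
If $P\neq0$, the right side is nonpositive because $Y\leq Z$.
If $P=0$, it vanishes because $Y=Z=0$ by \eqref{eq:matrices}.
Thus $\varphi_t(x_0,t_0)\leq\ol H(p,\eta)$, and we let $\eta\to0$.

The proof for $\ul u$ is symmetric, with $c-\eta$ in place of $c+\eta$.
\end{proof}

\section{Failure of homogenization below the threshold}\label{sec:example}

Following \cite{CM}, we use a medium independent of $x_n$ in which a fast channel is surrounded by a slow region.
When $\theta<n-2$, condition \eqref{cond:theta} lets $c$ decay quickly enough for large cylinders around the channel to be barriers.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $\theta<\alpha<\beta<n-2$. Put $a=4(n-1)$, and let $S>a+1$ be large.
Choose a smooth function $R$ on $[0,\infty)$, constant on $[3S,\infty)$, such that
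\[
0\leq R'\leq\frac1\alpha,\qquad R=1\ \text{ on }[0,a],\qquad R'=\frac1\alpha\ \text{ on }[a+1,2S].
\]
For large $S$, we have $R(s)\geq s/\beta$ on $[S,2S]$.
Write $x=(x',x_n)$, and set
\[
s=\dist(x',8S\Z^{n-1}),\qquad c(x)=\frac1{R(s)}.
\]
Then $c$ is smooth, positive and $8S\Z^n$-periodic, and $c^2-\theta|Dc|\geq(1-\theta/\alpha)c^2$.

The solution of \eqref{eq:planar} with initial datum $-x_n$ is $u=w(x',t)-x_n$, where $w$ is the smooth periodic solution of
\[
w_t=\mathcal N[w]:=\sqrt{1+|Dw|^2}\left(\div\frac{Dw}{\sqrt{1+|Dw|^2}}+c\right),\qquad w(\cdot,0)=0.
\]
This is \eqref{eq:reg} in $\R^{n-1}$ with $\sigma=1$ and $p=0$.

\medskip
\noindent{\bf A lower barrier.}
For $|x'|\leq a$, let $\ul w=\sqrt{a^2-|x'|^2}-a+t/2$. In $\{|x'|<a\}$,
\[
\mathcal N[\ul w]\geq1-\frac{n-1}a=\frac34>\ul w_t.
\]
As $\ul w$ has infinite slope at $|x'|=a$, the difference $\ul w-w$ cannot attain its maximum there.
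The maximum principle gives $\ul w\leq w$, and in particular
\begin{equation}\label{eq:fast}
w(0,t)\geq\frac t2.
\end{equation}

\medskip
\noindent{\bf An upper barrier.}
Fix $q\in C^\infty([1,\infty))$, independent of $S$, with $q(1)=1$, $q'(1)=0$, $0\leq q<1$ on $(1,\infty)$, and $q=0$ on $[2,\infty)$.
In $\{s>S\}$, define
\[
\ol w=\frac t4+S\int_{s/S}^\infty\frac{q(\tau)}{\sqrt{1-q(\tau)^2}}\,d\tau.
\]
Since $1-q(\tau)\leq C(\tau-1)^2$, we have $\ol w\to\infty$ as $s\downarrow S$.
For $\tau=s/S\in(1,2]$,
\[
\mathcal N[\ol w]\leq\frac{1}{S\sqrt{1-q(\tau)^2}}\left(-q'(\tau)-\frac{(n-2)q(\tau)-\beta}{\tau}\right).
\]
The expression in parentheses is negative near $\tau=1$, because $\beta<n-2$.
So the right side is at most $C/S$, with $C$ independent of $S$.
Where $s\geq2S$, we have $\mathcal N[\ol w]=c\leq\beta/(2S)$.
Thus $\mathcal N[\ol w]<1/4=\ol w_t$ for large $S$, and the maximum principle gives
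\begin{equation}\label{eq:slow}
w(x',t)\leq\frac t4\quad\text{where }s\geq2S.
\end{equation}

\medskip
\noindent{\bf Rescaling.}
Let $\ell=8S$. The forcing term $\ell c(\ell x)$ is $\Z^n$-periodic and satisfies \eqref{cond:theta} for some $\delta>0$.
For this forcing term and $g(x)=-\arctan x_n$, the solution of \eqref{eq:ep} is
\[
u^\ep(x,t)=\arctan\left(\frac\ep\ell\,w\left(\frac{\ell x'}{\ep},\frac{\ell^2t}{\ep}\right)-x_n\right).
\]
By \eqref{eq:fast} and \eqref{eq:slow}, for every $\ep>0$,
\[
u^\ep(0,1)\geq\arctan\frac\ell2>\arctan\frac\ell4\geq u^\ep\left(\frac\ep2e_1,1\right).
\]
This rules out locally uniform convergence along any sequence $\ep\to0$.
\end{proof}

\end{document}
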